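# Tunneling decay of interacting bosons through an opaque barrier: Exact rates, master equation, and the fraction of pair tunneling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the decay of $N$ bosons from a one-dimensional well in the limit of a thin, opaque barrier, for every $N$ and every repulsive contact interaction. We prove that the wave function converges in norm to a cascade of single emissions, and that the trapped bosons obey a Lindblad equation whose jump amplitudes are explicit determinants. For two bosons the decay rate follows in closed form. It differs from the independent-particle estimates already at first order in the interaction, and it has a square-root threshold. We also determine the fraction of pair tunneling, which is proportional to the barrier transmission, together with its energy-sharing spectrum.

## I. Introduction

The escape of one particle through a barrier is a textbook problem. The escape of several interacting particles is not, although experiments resolve it atom by atom [1].

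Hunn, Zimmermann, Hiller, and Buchleitner [2] studied two repulsive bosons by numerical diagonalization and concluded that they leave one after the other. They assigned a decay constant to each wave vector of the initial state, and took the remaining boson to occupy the ground state. Among the problems they left open are the fraction of pair tunneling, with a way to detect it, and a microscopic master equation for more particles.

Exact results are known for impenetrable bosons [3]. At finite repulsion, the closest analytical work is that of Kim and Brand [4], who imposed approximate outgoing conditions on a two-particle Bethe state. Rontani [5] obtained golden-rule rates from quasiparticle wave functions, and estimated the pair rate for attractive atoms. Simulations support sequential emission at energies set by chemical potentials [6]. They have also separated single from pair emission through fluxes and momentum correlations [7,8]. Davies' derivation of master equations [9] uses a free reservoir, whereas here the reservoir consists of the same interacting bosons.

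In the present work we solve both problems for an opaque barrier, with controlled errors and with the interaction retained everywhere. The solution confirms sequential emission, but shows that the emissions are not independent.

Section II defines the model, and Sec. III recalls the single-particle case. Section IV introduces the many-particle states and observables. The emission amplitudes are given in Sec. V and the dynamics in Sec. VI. We conclude in Sec. VII. The proofs are in the appendices.

## II. Opaque barrier as a model for tunneling decay

With $\hbar=1$ and mass $1/2$, the Hamiltonian is

$$H=\sum_{j=1}^N\Big[-\partial_j^2+\frac1\varepsilon\delta(x_j)\Big]+2c\sum_{i<j}\delta(x_i-x_j),\qquad 0<c<\infty,\tag{1}$$

with a hard wall at $x=-\ell+\varepsilon$. This is the geometry of Refs. [3,4,10]. It is the thin-barrier version of Ref. [2] with an infinitely wide right well, and $c$ is the $U$ in the Bethe equations of that paper.

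The length $\ell$ is the width of the well plus the penetration depth $\varepsilon$. At momentum $q$, the barrier transmits with probability $4q^2\varepsilon^2+O(\varepsilon^4)$. We let $\varepsilon\to0$ at fixed $N$, $c$, $\ell$, and scaled time $s=\varepsilon^2t$.

## III. Single-particle case

The isolated well $(-\ell,0)$ has eigenfunctions $\chi_m=\sqrt{2/\ell}\,\sin\mu_m|x|$, with $\mu_m=m\pi/\ell$. Their slopes at the barrier have magnitude $f_m=\sqrt{2/\ell}\,\mu_m$.

The outgoing-wave condition $k\cot k(\ell-\varepsilon)=ik-1/\varepsilon$ gives $k(\ell+ik\varepsilon^2)=m\pi+O(\varepsilon^3)$. In scaled time, the decay rate is therefore

$$\gamma_m^{\rm sp}=2\mu_mf_m^2=4\mu_m^3/\ell .\tag{2}$$

This describes a wave of amplitude $\varepsilon f_m$ that leaves with velocity $2\mu_m$.

## IV. Many-particle case: Initial state and physical observables

### A. Eigenstates of the isolated well

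Let $0\le z_1\le\dots\le z_n$ be the distances of $n$ bosons from the barrier. Gaudin's wave functions [11] are

$$\psi_k(z)=\sum_\kappa\prod_j\frac{e^{i\kappa_jz_j}}{i\kappa_j}\prod_{i<j}\frac{(\kappa_j-ic)^2-\kappa_i^2}{\kappa_j^2-\kappa_i^2},\tag{3}$$

where $\kappa$ runs over all signed permutations of $k=(k_1,\dots,k_n)$. They are real, have energy $\sum_jk_j^2$, and vanish at $z_1=0$. At $z_{j+1}=z_j$ they obey the contact condition $(\partial_{j+1}-\partial_j)\psi=c\psi$.

Put $Q_k(u)=\prod_j(u^2-k_j^2)$, and let $Q_k^{(j)}$ omit the $j$th factor. Then $\psi_k$ vanishes at $z_n=\ell$ if

$$e^{2ik_j\ell}=Q_k^{(j)}(k_j+ic)/Q_k^{(j)}(k_j-ic).\tag{4}$$

The solutions with $0<k_1<\dots<k_n$ form an orthogonal eigenbasis of the well Hamiltonian $H_w$. This is the hard-wall limit of Theorem 2.1 of Ref. [12], which proves the same statement for Robin walls of any positive strength.

A *level* $a$ is an eigenspace of $H_w$ with given particle number and energy $E_a$. It may be degenerate, and its projector is $\Pi_a$. The initial state $\psi_0$ is any normalized state that tends, as $\varepsilon\to0$, to a vector $v$ in an $N$-particle level $a_0$.

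### B. Physical observables

The first observable is the reduced state $\rho$ of the well. For two bosons it gives the probabilities $P_1$ and $P_2$ of Ref. [2] that both bosons, or exactly one, are trapped.

The second observable detects pairs. At time $t$, make the barrier impenetrable and let the escaped bosons fly apart. Two escaped bosons have eigenfunctions $\psi_p$ of the form (3), with arbitrary $0<p_1<p_2$, and a time-of-flight measurement records $p_1$ and $p_2$. Sequential emission gives sharp lines in each momentum. We count as a *pair event* a coincidence in which the total energy matches that of the initial state, but neither momentum lies on such a line.

## V. Decay of interacting bosons I: Spectral properties

### A. Emission amplitudes

Let $\Psi(x)$ be the Bose field. The many-particle analogue of the slope $f_m$ is the operator $A=-\partial_x\Psi(0^-)$. For a level $b$ with one particle fewer than $a$, define

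$$A_{ba}=\Pi_bA\Pi_a,\qquad q_{ba}=\sqrt{E_a-E_b},\qquad K_a=\sum_bq_{ba}A_{ba}^\dagger A_{ba}.\tag{5}$$

A channel is open if $q_{ba}>0$. For $E_b>E_a$ we take $q_{ba}$ positive imaginary, so that closed channels contribute an energy shift to $K_a$.

Our first result evaluates $A$. Let $k$ and $\lambda$ solve (4) for $n$ and $n-1$ particles, and let $\mathcal N_k$ be the integral of $\psi_k^2$ over $0<z_1<\dots<z_n<\ell$. Between normalized states,

$$\langle\lambda|A|k\rangle=\frac{I_n}{\sqrt{\mathcal N_k\mathcal N_\lambda}},\qquad I_n=\frac{2^{2n-1}\det M}{V(k)V(\lambda)B(\lambda)} .\tag{6}$$

Here

$$V(k)=\prod_{i<j}(k_j^2-k_i^2),\qquad B(\lambda)=\prod_{l<m}\big|(\lambda_m+ic)^2-\lambda_l^2\big|^2 .$$

The $n\times n$ matrix $M$ has first row $M_{0j}=1$, and further rows

$$M_{lj}=\frac{{\rm Im}\big[Q_k^{(j)}(\lambda_l+ic)\,Q_\lambda^{(l)}(\lambda_l-ic)\big]}{\lambda_l\,(k_j^2-\lambda_l^2)},\qquad l=1,\dots,n-1.\tag{7}$$

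Appendix A proves this when $k_j\ne\lambda_l$ for all $j,l$. The roots are analytic in $c$, and at large $c$ they behave as integer multiples of $\pi/[\ell+2(n-1)/c]$. Coincidences therefore occur only at isolated couplings, where continuity fixes the value.

Related determinants are known for the field on a ring [13], for impenetrable bosons between walls [14], and for scalar products in periodic and open chains [15]. Our proof uses the familiar strategy of matching residues [15], which also underlies the boundary form-factor bootstrap [16].

### B. Two bosons

For the ground state, $k_\pm=k_2\pm k_1$ solve

$$k_+\ell=2\pi+2\arctan(c/k_+),\qquad k_-\ell=2\arctan(c/k_-).$$

The energy $E=k_1^2+k_2^2$ increases from $2\mu_1^2$ to $5\mu_1^2$ with $c$. Define

$$R_k^2=\Big(1+\frac{c^2}{k_+^2}\Big)\Big(1+\frac{c^2}{k_-^2}\Big),\qquad \ell_\pm=\ell+\frac{2c}{c^2+k_\pm^2}.$$

With the norm computed in Appendix A, Eq. (6) gives

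$$F_m\equiv\langle\chi_m|A|k\rangle=-\frac{4c\,k_1k_2\,f_m}{R_k\sqrt{\ell_+\ell_-}\,(\mu_m^2-k_1^2)(\mu_m^2-k_2^2)} .\tag{8}$$

## VI. Decay of interacting bosons II: Dynamics

### A. Wave function and master equation

A *path* $\pi=(a_0,\dots,a_m)$ is a sequence of levels joined by open channels, with momenta $q_j=q_{a_ja_{j-1}}$. There are finitely many paths. If the $j$th boson is found at $y_j>0$, it left at the scaled time $s_j=s-\varepsilon^2y_j/(2q_j)$. Put

$$v_\pi=e^{-K_{a_m}(s-s_m)}A_{a_ma_{m-1}}\cdots e^{-K_{a_1}(s_2-s_1)}A_{a_1a_0}e^{-K_{a_0}s_1}v .$$

A boson that overtakes an earlier one acquires a scattering phase. The total phase is

$$\mathcal S_\pi(y)=\prod_{i<j:\;y_j>y_i}\frac{q_j-q_i-ic}{q_j-q_i+ic}.$$

The cascade state is

$$\Phi(t)=e^{-iE_{a_0}t}\sum_\pi\varepsilon^m\!\int\! d^my\;\mathcal S_\pi(y)\,e^{i\sum_jq_jy_j}\,\Psi^\dagger(y_1)\cdots\Psi^\dagger(y_m)\,v_\pi ,\tag{9}$$

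integrated over the region $0<s_1<\dots<s_m<s$. The term $m=0$ is included, with $s_0=0$.

Our second result, proved in Appendix C, is that for every $N$, every $c>0$, and every finite $s_{\max}$,

$$\lim_{\varepsilon\to0}\;\sup_{0\le t\le s_{\max}/\varepsilon^2}\big\|e^{-iHt}\psi_0-\Phi(t)\big\|=0 .\tag{10}$$

Consequently, $\rho$ converges in trace norm to $\bigoplus_b\rho_b(s)$, where

$$\frac{d\rho_b}{ds}=-K_b\rho_b-\rho_bK_b^\dagger+\sum_{a:\,q_{ba}>0}2q_{ba}\,A_{ba}\rho_aA_{ba}^\dagger .\tag{11}$$

This is a Lindblad equation of Davies' form [9]. For nondegenerate levels it is a rate equation with rates $2q_{ba}|A_{ba}|^2$. It thus justifies the golden-rule prescription of Ref. [5] in the present model.

### B. Decay rate of two bosons

Let $q_m=\sqrt{E-\mu_m^2}$. For the two-boson ground state, Eq. (11) gives

$$P_1=e^{-\gamma s},\qquad \gamma=\sum_{q_m>0}2q_mF_m^2,\qquad P_2=\sum_{q_m>0}2q_mF_m^2\,\frac{e^{-\gamma^{\rm sp}_ms}-e^{-\gamma s}}{\gamma-\gamma_m^{\rm sp}} .\tag{12}$$

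These formulas correct the independent-particle picture in two respects.

*The rate is not a sum of single-particle rates.* Let $g=c\ell/\pi^2$ be small. Then $E=2\mu_1^2+3c/\ell+O(c^2)$, and $F_m=O(c)$ for $m\ge2$. The wall-pressure identity $\sum_mF_m^2=-\partial E/\partial\ell$ gives $F_1^2=2f_1^2(1+3g/4)$ to first order. Since $q_1=\mu_1(1+3g/2)$ to the same order,

$$\gamma=2\gamma_1^{\rm sp}\big[1+\tfrac94g+O(g^2)\big].\tag{13}$$

Inserting $k_1$ and $k_2$ into Eq. (2) would give the coefficient $3$ in place of $9/4$.

The outgoing conditions of Kim and Brand, Eqs. (41) and (42) of Ref. [4], replace $k_j\ell$ by $k_j\ell+i\varepsilon^2k_j^2$ in Eq. (4). Linearizing gives the rate $2k_+(E/\ell_++k_-^2/\ell_-)$, whose coefficient is $2$. Neither estimate becomes exact for an opaque barrier.

*The remaining boson can be excited.* The channel $m=2$ opens at $E=4\mu_1^2$, that is, at $c_*\ell\approx15.7$. Below $c_*$, the ground-state assumption of Ref. [2] is exact in our limit. Above $c_*$ it fails, because $F_2\neq0$. The excited branching ratio grows as $\sqrt{c-c_*}$ and tends to $1/9$ as $c\to\infty$. Kim and Brand saw their one-mode fit to $P_2$ begin to deteriorate in this range of couplings.

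### C. Fraction of pair tunneling

Prepare two bosons in the ground state of the box $(-\ell+\varepsilon,0)$, with $c\ne c_*$, and open the barrier suddenly. Choose a closed interval $\mathcal I\subset(0,E/2)$ that contains none of the line energies $\mu_m^2$ and $E-\mu_m^2$. Pair events are those in

$$S=\{p:\ p_1^2\in\mathcal I,\ |p_1^2+p_2^2-E|\le d\}.$$

The resolution $d>0$ is fixed. We take it so small that, throughout $S$, $p_2$ exceeds $p_1$, $p_2^2$ avoids the line energies, and $p_1^2+p_2^2$ avoids the thresholds $\mu_m^2$.

Our third result, proved in Appendix D, is that their probability is

$$P_{\rm pair}=\varepsilon^2\,(1-e^{-\gamma s})\int_{\mathcal I}W(e)\,de+o(\varepsilon^2).\tag{14}$$

With $p_1^2=e$ and $p_2^2=E-e$, the spectrum is

$$W(e)=\frac{p_1p_2}{8\pi\gamma R_p^2}\Big|\sum_{m\ge1}F_mf_mJ_m\Big|^2,\qquad J_m=\frac{4\,[\mu_m^2-(q_m+ic)^2]}{(\mu_m^2-p_1^2)(\mu_m^2-p_2^2)} .\tag{15}$$

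The sum runs over open and closed channels, and its terms decay as $m^{-4}$. It has the second-order structure familiar from cotunneling and two-proton emission [17].

The sum is meromorphic in $e$ and has a pole at $e=\mu_1^2$, so its zeros are isolated. Hence the pair fraction is exactly of order $\varepsilon^2$. The pole is the wing of a sequential line, which is why the fraction must refer to an energy window. At equal sharing, the factor $R_p^{-2}$ makes $W$ vanish as $(p_2-p_1)^2$.

For weak repulsion, take $\ell=\pi$ and put $X=p_1\cot\pi p_1+p_2\cot\pi p_2$. In units of $8\sqrt2g/[\pi(1-e)^2]$, the term $m=1$ tends to $3+2\pi i$. The partial-fraction series of the cotangent sums the other terms to $\pi X-3$. Thus, at fixed $0<e<1$,

$$W(e)=\frac{2g^2p_1p_2\,(X^2+4)}{(1-e)^4}+O(g^3).\tag{16}$$

For $c\to\infty$ only $m=1,2$ survive. They cancel, because $F_2f_2/(F_1f_1)\to-1$ and $J_2/J_1\to1$. Pair tunneling therefore disappears for both free and impenetrable bosons, and is strongest at intermediate repulsion.

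## VII. Summary and discussion

For an opaque barrier, we have obtained the many-boson wave function (9), the master equation (11), and its amplitudes (6). For two bosons, we have found the decay rate (12) and the pair fraction (14). The emissions are sequential to leading order, but their rates depend on the correlated parent and daughter states.

Two predictions can be tested directly: the threshold at $c_*$, and the continuous spectrum (15) in coincidence measurements.

The results are asymptotic. They hold at fixed $N$ and $c$ for a thin barrier, and we have not bounded the speed of convergence in (10). They are not meant as precision formulas for the fairly transparent barrier simulated in Ref. [2]. Attractive interactions, for which bound clusters can escape, need different estimates.

## Appendix A: Emission amplitudes

The combinatorial factors in $\langle\lambda|A|k\rangle$ cancel, leaving

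$$I_n=\int_{0<z_2<\dots<z_n<\ell}\psi_\lambda(z_2,\dots,z_n)\,\partial_1\psi_k(0,z_2,\dots,z_n).$$

Define *formal* integrals of exponentials over cones by applying $\int_0^\infty e^{i\xi z}dz=i/\xi$ to each gap between neighbors. They are rational in the wave numbers and obey integration by parts. Consider two sums of plane waves that satisfy the same contact and wall conditions. By Green's identity, their formal overlap vanishes if their energies differ. We call this *formal orthogonality*.

**1. Poles.** A formal integral has a denominator for each cluster of the $r$ particles farthest from the wall, namely their total wave number.

Fix the signed wave numbers in the cluster. The amplitude in (3) depends on their order only through $\prod_{i<j}[1-ic/(\kappa_j-\kappa_i)]$. After summing over orders, the residue therefore contains the overlap, in relative coordinates, of two $r$-particle Bethe waves. For $r\ge2$ their energies are generically different, so the residue vanishes.

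The integration thus produces only simple poles, at $k_j=\pm\lambda_l$.

**2. Removal of the far wall.** The integral of an exponential over the simplex is a sum over its vertices [18]. Each term is the product of a formal integral for an inner group of particles, ordered from $z=0$, and one for an outer group, ordered from $z=\ell$.

Fix which roots belong to the outer group. The factors of (3) that join the two groups depend only on the squares of the inner wave numbers, and are symmetric within each group. The sums over the two groups therefore factorize.

By step 1, the coefficient of each exponential in $\ell$ is regular at our Bethe roots. After extracting a common phase, we may thus replace $e^{2ik_j\ell}$ and $e^{2i\lambda_l\ell}$ by the rational functions (4). The two outer wave functions then satisfy the contact conditions and vanish at $z=\ell$, identically in $k$ and $\lambda$. Their overlap is zero by formal orthogonality.

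Only the term with an empty outer group remains. Hence $I_n$ equals the formal integral over $0<z_2<\dots<z_n$.

**3. Recursion.** This formal integral is rational, symmetric, and even in both sets of roots. Symmetry removes the apparent poles at $k_n^2=k_j^2$, and evenness removes the one at $k_n=0$.

It also tends to zero as $k_n\to\infty$. Only terms with $\kappa_1=\pm k_n$ could survive, and they tend to the formal overlap of $\psi_{k'}$ and $\psi_\lambda$, which vanishes. Here a prime removes the last root.

The pole at $k_n=u\equiv\lambda_{n-1}$ comes from the two terms in which the last particle carries the wave numbers $\pm k_n$ and $\mp u$. Equation (3) gives

$$I_n\sim\frac{4\,{\rm Im}[Q_{k'}(u+ic)Q_{\lambda'}(u-ic)]}{u\,(k_n^2-u^2)\,Q_{k'}(u)Q_{\lambda'}(u)}\;I_{n-1}(k',\lambda').\tag{A1}$$

Together with $I_1=2$, these properties determine $I_n$ as a function of $k_n^2$.

**4. The determinant.** The expression (6) has the same symmetries and poles. At $k_n=u$ only the bottom right entry of $M$ is singular. Its minor is the matrix for $(k',\lambda')$, with each row $l\ge1$ multiplied by $|(\lambda_l+ic)^2-u^2|^2$. These factors cancel $B(\lambda)/B(\lambda')$, and (A1) follows.

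As $k_n\to\infty$, the limit of (6) is proportional to $\det M'$, where $M'$ is the square matrix (7) built from $k'$ and $\lambda$. Lagrange interpolation of $Q_\lambda^{(l)}$ at the nodes $k_1^2,\dots,k_{n-1}^2$ gives

$$\sum_jM'_{lj}\frac{Q_\lambda(k_j)}{Q_{k'}^{(j)}(k_j)}=\frac1{\lambda_l}{\rm Im}\,\big|Q_\lambda^{(l)}(\lambda_l+ic)\big|^2=0 .$$

So $\det M'=0$, and (6) follows by induction.

**5. Two-particle norms.** Put $h_\pm(r)=\cos[k_\pm r/2-\arctan(c/k_\pm)]$. Then

$$\psi_k=\frac{4R_k}{k_1k_2}\big[h_+(z_2-z_1)h_-(z_2+z_1)-h_-(z_2-z_1)h_+(z_2+z_1)\big].$$

For the ground state, $h_\pm$ are orthogonal Robin eigenfunctions on $(0,2\ell)$. They are even about $\ell$ and have squared norms $\ell_\pm$. The simplex maps onto a quarter of the square $(0,2\ell)^2$, with Jacobian $1/2$. Hence $\mathcal N_k=4R_k^2\ell_+\ell_-/(k_1k_2)^2$.

On the half-line, the same separation of variables shows that the symmetric functions

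$$\frac{p_1p_2}{2\sqrt2\,\pi R_p}\,\psi_p,\qquad 0<p_1<p_2,\tag{A2}$$

are complete and $\delta$-normalized.

## Appendix B: Two estimates for the exact dynamics

Define

$$\|u\|_*=\|u\|_{H^1}+\varepsilon^{-1}\|\Psi(0)u\|,\qquad \|u\|_{\rm loc}^2=\sum_j\int_{x_j>0}\frac{|u|^2}{(1+x_j)^4}.$$

Let $u(t)$ be a solution with $\|u\|\le1$ and energy spectrum in a fixed interval $[0,\Lambda]$. For $T\le s_{\max}/\varepsilon^2$, we show that

$$\|u(t)\|_*\le C,\qquad \int_0^T\|u(t)\|^2_{\rm loc}\,dt\le C,\tag{B1}$$

with $C$ independent of $\varepsilon$.

**1. Amplitude at the barrier.** Let $G$ be the one-particle Green function without barrier, at energy $-\nu\le-1$. With the barrier, the resolvent applied to $f$ takes the value $(Gf)(0)/[1+G(0,0)/\varepsilon]$ at $x=0$. This is at most $C\varepsilon\|f\|$, uniformly in $\nu$, because

$$G(0,0)=\frac{1-e^{-2\sqrt\nu(\ell-\varepsilon)}}{2\sqrt\nu},\qquad \|G(0,\cdot)\|\le\tfrac12\nu^{-3/4}.$$

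The spectral theorem for the other particles extends the bound to the Hamiltonian $H_0$ with $c=0$. Since the interaction is nonnegative, the Feynman–Kac formula gives $|(H+1)^{-1}f|\le(H_0+1)^{-1}|f|$. Therefore

$$\|\Psi(0)u\|\le C\varepsilon\|(H+1)u\|.\tag{B2}$$

The energy bounds the $H^1$ norm, so the first estimate follows.

**2. Time spent near the barrier.** We use a Morawetz multiplier [19]. Let $w(x)=x/(1+x)^3$ for $x>0$, and $w=0$ otherwise. Put $m(x)=\int_0^xw$. The quantity $\mathcal J=\sum_j{\rm Im}\int m(x_j)\,\bar u\,\partial_ju$ is bounded.

The flow generated by $m$ fixes the barrier and preserves the contact surfaces. Differentiating the quadratic form of $H$ along it gives

$$\dot{\mathcal J}=\sum_j\int\Big[2w|\partial_ju|^2+\tfrac12w'\partial_j|u|^2\Big]+2c\sum_{i<j}\int w\,\delta(x_i-x_j)|u|^2,$$

with $w$ evaluated at $x_j$. The last term is nonnegative. In each coordinate, integration by parts yields

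$$\int_0^\infty\!\Big[2w|u'|^2+\tfrac12w'(|u|^2)'\Big]=\int_0^\infty\!\Big[2w\Big|u'-\frac u{1+x}\Big|^2+\frac{|u|^2}{(1+x)^4}\Big]-\tfrac12|u(0)|^2 .$$

Thus $\dot{\mathcal J}\ge\|u\|_{\rm loc}^2-C\varepsilon^2$. Integrating over time proves the second estimate.

## Appendix C: Convergence to the cascade

We apply $H$ to continuous, piecewise smooth functions in the sense of quadratic forms. For a residual $r$, write $r\simeq0$ if

$$|\langle r,u\rangle|\le\eta\,\big(\varepsilon^2\|u\|_*+\varepsilon\|u\|_{\rm loc}\big)\tag{C1}$$

for small $\varepsilon$, where $\eta$ can be made arbitrarily small by truncations that do not depend on $\varepsilon$. Constants in $O(\cdot)$ may depend on these truncations. By (B1) and the Cauchy–Schwarz inequality, $\int_0^T|\langle r,u(t)\rangle|\,dt\le C\eta$.

Call a term *localized* if one of its coordinates lies outside the well and the term decays exponentially in that coordinate. The following satisfy (C1), with sizes measured in $L^2$:

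- (a) functions, or densities on contact surfaces, of size $o(\varepsilon^2)$;
- (b) densities on the barrier of size $o(\varepsilon)$;
- (c) localized functions of size $o(\varepsilon)$;
- (d) localized contact densities of size $O(\varepsilon^2)$.

Case (d) uses the trace inequality $|f(x)|\le\eta\|f'\|+C_\eta\|f\|$. In (a)–(c), an arbitrarily small constant can replace the factor $o(1)$. We write $\Psi^\dagger[f]=\int f\,\Psi^\dagger$.

**1. Sources inside the well.** Let $r=\varepsilon\Psi^\dagger(0)g+\varepsilon^2\varrho$, where $g$ is a fixed $L^2$ function in the well and $\varrho$ is a fixed bounded functional on $H^1$. For real $\omega$, there are a fixed, smooth, compactly supported $\varphi$ and a finite sum $z$ of well eigenfunctions such that

$$r-\varepsilon^2(H-\omega)\varphi\simeq\varepsilon^2z .\tag{C2}$$

To see this, use (b) to take $g$ smooth and supported strictly inside the well. Put $\varphi=\Psi^\dagger[\xi]g$, where $\xi$ is a smooth bump with $\xi(0)=1$. The barrier term cancels, leaving $\varepsilon^2$ times a fixed functional on $H^1$. Approximate this functional by a compactly supported function. Its exterior part is of type (c), and its interior part can be approximated by eigenfunctions.

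**2. One emission.** Fix a smooth cutoff $\zeta$, equal to $1$ for $x\le1$ and $0$ for $x\ge2$. For $v$ in an $n$-particle level $a$, define

$$(\mathcal Ev)(x)=v\big(\min(x_1,0)-\varepsilon,\dots,\min(x_n,0)-\varepsilon\big)\prod_j\zeta(x_j).$$

By (3), $v$ is smooth on the closed sector $x_1\le\dots\le x_n\le0$. On the face $x_n=0$ we have $v=\partial_n^2v=0$. On the edge $x_{n-1}=x_n=0$, the contact condition gives $\nabla v=0$. Three facts follow.

- The function $Av$ obeys the wall and contact conditions, so it lies in the domain of $H_w$. In particular, the sum in (5) converges.
- Where two or more particles are outside, $\mathcal Ev$ and its derivatives are $O(\varepsilon^2)$.
- The barrier density of $H\mathcal Ev$ is $O(\varepsilon^2)$. With $j$ other particles outside, it is proportional to $(\partial_n+\varepsilon^{-1}-jc)v$, evaluated with the last $j+1$ arguments equal to $-\varepsilon$.

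Only the sector with one exterior particle matters. Abbreviating $q=q_{ba}$,

$$(H-E_a)\mathcal Ev\simeq\varepsilon\sum_b\Psi^\dagger\big[1_{y>0}(-\partial^2-q^2)\zeta\big]A_{ba}v,$$

where (c) allows us to truncate the sum. The left side is $O(\varepsilon)$ as a functional on $H^1$.

Add to $\mathcal Ev$ the term $\varepsilon\sum_b\Psi^\dagger[1_{y>0}(e_b-\zeta)]\,\mathcal EA_{ba}v$. Here $e_b=e^{iqy}$ if $q^2<0$, and $e_b=\zeta e^{iqy}$ otherwise. The new cross terms are of types (a)–(d), and the residual becomes

$$-\varepsilon\sum_{q\ge0}\Psi^\dagger[\sigma_q]A_{ba}v-i\varepsilon\sum_bq\,\Psi^\dagger(0)A_{ba}v,\qquad \sigma_q=(-\partial^2-q^2)\big[(1-\zeta)e^{iqy}\big].$$

Apply (C2) to the second sum, with $\omega=E_a$. A component $z_{a'}$ in another level is removed by subtracting $\varepsilon^2\mathcal Ez_{a'}/(E_{a'}-E_a)$.

To find $\Pi_az$, pair (C2) with $\mathcal Ev'$, for $v'$ in level $a$. We have

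$$\|\mathcal Ev'\|_*=O(1),\qquad \|\mathcal Ev'\|_{\rm loc}=O(\varepsilon),\qquad \Psi(0)\mathcal Ev'=\varepsilon Av'+o(\varepsilon).$$

The term containing $\varphi$ contributes $O(\varepsilon^3)$. Hence $\Pi_az=-iK_av$, up to an arbitrarily small error.

Carrying this out on a basis of level $a$ gives a linear map $D_a$, with $D_av\to v$ and a localized exterior part of size $O(\varepsilon)$, such that

$$(H-E_a)D_av\simeq-i\varepsilon^2D_aK_av-\varepsilon\sum_{q\ge0}\Psi^\dagger[\sigma_q]\,D_bA_{ba}v .\tag{C3}$$

**3. Many emissions.** Let $\theta=1-\zeta$ and $\delta>0$. Define $\Phi_\delta$ by replacing $v_\pi$ in (9) with

$$D_{a_m}v_\pi\prod_{j=1}^m\theta(y_j)\,\theta\Big(\frac{s_j-s_{j-1}}\delta\Big).$$

After symmetrization, $\Phi_\delta$ is continuous. The residual $(H-i\partial_t)\Phi_\delta$ has four kinds of terms.

- *Envelope derivatives.* Each $s_j$ is constant along the motion $\dot y_j=2q_j$. The remaining dependence on $s$ cancels the first term of (C3). Second derivatives have size $O(\varepsilon^4)$.
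- *Contacts between emitted bosons.* The factor $\mathcal S_\pi$ makes the plane waves obey the contact conditions. Envelope gradients leave densities of size $O(\varepsilon^3)$.
- *Contacts with the exterior part of $D_{a_m}$.* These are of type (d).
- *Derivatives of $\theta(y_j)$.* The time cutoffs permit these only for $j=m$, and they produce $\sigma_{q_m}$. This cancels the last term of (C3) for the preceding path, except where $s-s_{m-1}\le2\delta$. The remainder is localized, and its root-mean-square size over $0\le s\le s_{\max}$ is at most $C\varepsilon\sqrt\delta$.

A channel with $q=0$ needs one more term. Append to the preceding path the factor $\varepsilon\,\theta((s-s_m)/\delta)\,\Psi^\dagger[\theta(y)\zeta(\varepsilon y)]$, with $D_bA_{ba_m}v_\pi$ in the well. This term has norm $O(\varepsilon^{1/2})$ and does not reach the earlier bosons. It cancels $\sigma_0$ in the same way, and its other residuals are of types (a)–(d).

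Now take $u(0)=1_{H\le\Lambda}\,\mathcal Ev$, with $\Lambda>E_{a_0}+1$. Then $u(0)\to v$, because $(H-E_{a_0})\mathcal Ev=O(\varepsilon)$ on $H^1$. Integrating the derivative of $\langle\Phi_\delta,u\rangle$ and using (B1),

$$|\langle\Phi_\delta(t),u(t)\rangle-1|\le C(\eta+\sqrt\delta)+o(1).\tag{C4}$$

Also $\|\Phi_\delta-\Phi\|\le C\sqrt\delta+o(1)$. Both bounds are uniform in time, and $C$ is independent of $\eta$ and $\delta$.

**4. Norm and reduced state.** Trace out the exterior particles in (9). Cross terms with different plane waves vanish in the limit, by the Riemann–Lebesgue lemma. If two terms assign the same momentum to every position, they also assign the same emission times. They can then overlap only if their orderings and paths coincide.

In the diagonal terms, $\varepsilon^2|dy_j|=2q_j\,ds_j$. Their sum is the iterated solution of (11). That equation preserves the trace, so $\|\Phi(t)\|\to1$.

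Letting $\varepsilon\to0$ and then $\eta,\delta\to0$ in (C4) proves (10) and (11).

## Appendix D: Pair tunneling

The pair amplitude is of order $\varepsilon$, so (10) alone does not determine it. We test the exact solution against an approximate scattering state.

We work on $x\le y$, extend functions symmetrically, and use the bilinear pairing $(f,u)=\int fu$. Put $\omega=p_1^2+p_2^2$, $q_m=\sqrt{\omega-\mu_m^2}$, and $T=s/\varepsilon^2$. All estimates are uniform for $p\in S$.

**1. Test function.** Let $j'$ denote the index other than $j$. Equation (3) reads

$$\psi_p=\sum_{j=1,2}\frac{\sin p_jx}{p_j}\,\beta_j(y),\qquad \beta_j(y)=\frac{4\,{\rm Im}\{[(p_{j'}-ic)^2-p_j^2]e^{ip_{j'}y}\}}{p_{j'}(p_{j'}^2-p_j^2)} .$$

Replace $\sin p_jx$ by the exact one-particle scattering state, which equals $\sin(p_jx+\phi_j)$ outside, with $\phi_j=\varepsilon p_j+O(\varepsilon^2)$. Multiply $e^{ip_{j'}y}$ by $e^{i\phi_{j'}}$. The result solves the two-particle equation exactly for $y>0$. For $x<0$ it equals $\varepsilon Z+O(\varepsilon^2)$, where

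$$Z(x,y)=\sum_j\frac{\sin p_j(x+\ell)}{\sin p_j\ell}\,\beta_j(y),\qquad \int\chi_mZ\,dx=f_m\sum_j\frac{\beta_j(y)}{\mu_m^2-p_j^2}.$$

Since $\beta_1(0)+\beta_2(0)=0$, the function $Z(x,0)$ vanishes at both ends of the well. Its expansion $\sum_mg_m\chi_m$ therefore converges in $H^2$. Subtract the truncated sum

$$\varepsilon\sum_mg_m\,\mathcal E\chi_m(x)\,e^{iq_my}\,\zeta(\varepsilon^2y/\delta).$$

The value left at $y=0$ has the form $\varepsilon\tilde g(x)+\varepsilon^2L(x)$. Here $\tilde g$ vanishes at both ends and is arbitrarily small in $H^2$. The function $L$ is linear, vanishes at the wall, and converges as $\varepsilon\to0$.

Subtract $\varepsilon\tilde g(x)\zeta(y)$ on $x<0<y$, and continue the function to $x\le y\le0$ as $\varepsilon^2L(x)$. Call the resulting continuous function $\Theta_p$.

**2. Residual.** The exterior part of $\mathcal E\chi_m$ produces a localized residual of size at most $C\varepsilon\sqrt\delta+O(\varepsilon^2)$, which satisfies (C1) for small $\delta$. Apart from terms (a)–(d), $(H-\omega)\Theta_p$ then has three parts:

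- a term $r_{\rm far}$ of size $O(\varepsilon^2)$, from derivatives of $\zeta(\varepsilon^2y/\delta)$ in the open channels;
- the barrier and interior terms produced by $\varepsilon^2L$;
- the barrier density $-\varepsilon[\partial_yZ(x,0)-\sum_miq_mg_m\chi_m(x)]$.

Apply (C2) to the last two parts, and absorb its corrector in $\Theta_p$. This gives

$$(H-\omega)\Theta_p\simeq\varepsilon^2z_p+r_{\rm far}.\tag{D1}$$

Since $S$ is compact, the same truncations serve for all $p$, and $z_p$ can be taken continuous.

At $\omega=E$, pair (D1) with $\mathcal Ev$, where $v$ is the ground state. The barrier and interior terms containing $L$ cancel by Green's identity for $v$. Since $\mathcal Ev(x,0)=\varepsilon\sum_mF_m\chi_m(x)/\sqrt2+o(\varepsilon)$, we obtain

$$(z_p,v)=-\sqrt2\sum_mF_mf_m\sum_j\frac{\beta_j'(0)-iq_m\beta_j(0)}{\mu_m^2-p_j^2}=-\sqrt2\sum_mF_mf_mJ_m,\tag{D2}$$

up to an arbitrarily small error. The last equality uses

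$$\beta_j(0)=-\frac{8c}{p_{j'}^2-p_j^2},\qquad \beta_j'(0)=4-\frac{4c^2}{p_{j'}^2-p_j^2}.$$

**3. High energies.** The initial state, of energy $E_\varepsilon\to E$, obeys $(H-E_\varepsilon)\psi_0=-\Psi^\dagger(0)A\psi_0$. By (B2), $\|1_{H>\Lambda}\psi_0\|\le C\varepsilon$, uniformly for $\Lambda\ge E+1$.

Exterior wave packets with momenta in $S$ vanish on the barrier and have bounded mean energy. The projector $P_S$ onto them therefore satisfies $\|P_S1_{H>\Lambda}\|\le C\Lambda^{-1/2}$.

We may thus replace $\psi_0$ by $u(0)=1_{H\le\Lambda}\psi_0$. At any time, this changes the projected amplitude by at most $C\varepsilon\Lambda^{-1/2}$. In particular, $\|P_Su(0)\|\le C\varepsilon\Lambda^{-1/2}$.

**4. Time integration.** Let $\tilde u(\omega)=\int_0^Te^{i\omega t}u(t)\,dt$. Testing the Schrödinger equation with wave packets of $\Theta_p$ gives, in $L^2(S)$,

$$e^{i\omega T}(\Theta_p,u(T))-(\Theta_p,u(0))=-i\big((H-\omega)\Theta_p,\tilde u(\omega)\big).\tag{D3}$$

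By Plancherel's theorem and (B1), terms obeying (C1) contribute at most $C\eta\varepsilon$ to the right side.

Up to a relative error $o(1)$, $r_{\rm far}$ pairs only with components of $u$ that move toward the barrier. Their norm tends to zero uniformly in time, by (10). So $r_{\rm far}$ contributes $\varepsilon^2\,o(\sqrt T)=o(\varepsilon)$.

On the left side, $\Theta_p-\psi_p$ is $O(\varepsilon)$ times a finite sum of plane waves and localized terms, plus interior terms of size $O(\varepsilon^2)$. Each of these waves defines a bounded map into $L^2(S)$, again by Plancherel's theorem. The plane waves probe momenta at which the cascade (9) has no weight in the limit, and the cascade has no limiting weight just outside the barrier. Hence $\Theta_p$ may be replaced by $\psi_p$, with error $o(\varepsilon)$.

Finally, by (10), the part of $u(t)$ with both bosons in the well is $e^{-iEt-K\varepsilon^2t}v+o(1)$, where $K=K_{a_0}$ is a number with real part $\gamma/2$. Up to the errors listed, (D3) becomes

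$$|(\psi_p,u(T))|=\varepsilon^2\,|(z_p,v)|\,\Big|\int_0^Te^{i(\omega-E)t-K\varepsilon^2t}\,dt\Big| .$$

The squared modulus of the integral, multiplied by $\varepsilon^2$, converges weakly to $2\pi\gamma^{-1}(1-e^{-\gamma s})\,\delta(\omega-E)$.

Insert (D2) and the normalization (A2), and use $d^2p=de\,d\omega/(4p_1p_2)$. Taking $\varepsilon\to0$, then $\eta,\delta\to0$, and finally $\Lambda\to\infty$ proves (14) and (15).

## References

1. G. Zürn *et al.*, Phys. Rev. Lett. **108**, 075303 (2012).
2. S. Hunn, K. Zimmermann, M. Hiller, and A. Buchleitner, arXiv:1302.0980.
3. A. del Campo, F. Delgado, G. García-Calderón, J. G. Muga, and M. G. Raizen, Phys. Rev. A **74**, 013605 (2006).
4. S. Kim and J. Brand, arXiv:1106.6109.
5. M. Rontani, Phys. Rev. Lett. **108**, 115302 (2012); arXiv:1308.2174.
6. A. U. J. Lode *et al.*, Proc. Natl. Acad. Sci. USA **109**, 13521 (2012); Phys. Rev. A **89**, 053620 (2014).
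7. S. E. Gharashi and D. Blume, arXiv:1509.00931.
8. J. Dobrzyniecki and T. Sowiński, arXiv:1804.04932; Phys. Rev. A **99**, 063608 (2019).
9. E. B. Davies, Commun. Math. Phys. **39**, 91 (1974).
10. R. G. Winter, Phys. Rev. **123**, 1503 (1961).
11. M. Gaudin, Phys. Rev. A **4**, 386 (1971).
12. J. F. van Diejen and E. Emsiz, arXiv:1602.02152.
13. J.-S. Caux, P. Calabrese, and N. A. Slavnov, arXiv:cond-mat/0611321; L. Piroli and P. Calabrese, arXiv:1506.06539.
14. T. Kojima, arXiv:math-ph/9901024.
15. N. A. Slavnov, Theor. Math. Phys. **79**, 502 (1989); N. Kitanine *et al.*, J. Stat. Mech. P10009 (2007).
16. O. A. Castro-Alvaredo, arXiv:hep-th/0606269.
17. D. V. Averin and Yu. V. Nazarov, Phys. Rev. Lett. **65**, 2446 (1990); V. M. Galitsky and V. F. Cheltsov, Nucl. Phys. **56**, 86 (1964).
18. M. Brion, Ann. Sci. Éc. Norm. Supér. **21**, 653 (1988).
19. C. S. Morawetz, Proc. R. Soc. London A **306**, 291 (1968).
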